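# Convex geometry and Kubertin's zero-sum conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $\mathfrak s_{kn}(\mathbb Z_n^d)$ for the least $s$ such that any $s$ vectors in $\mathbb Z_n^d$ include $kn$ vectors adding up to zero. In 2005, Kubertin conjectured that $\mathfrak s_{kn}(\mathbb Z_n^d)=(k+d)n-d$ whenever $k\ge d$.

We prove this conjecture for every prime $n\ge d$. For an arbitrary modulus $n\ge n_0(d)$ we prove it for all $k\ge d+1$, and in the remaining case we show that $\mathfrak s_{dn}(\mathbb Z_n^d)=(2d+o(1))n$. We pass from primes to arbitrary moduli using Zakharov's convex geometric approach to the Erdős–Ginzburg–Ziv problem. The exact formula for composite $n$ also uses a recent theorem on the Davenport constant.

## 1. Introduction

### 1.1. History and new results

The 1961 theorem of Erdős, Ginzburg and Ziv [2] finds $n$ terms with sum zero in any sequence of $2n-1$ residues modulo $n$. It is the first case of the following problem. Let $G$ be a finite abelian group of exponent $n$ and let $k\ge1$. What is the least number $\mathfrak s_{kn}(G)$ such that every sequence of that many elements of $G$ has a zero-sum subsequence of length exactly $kn$? For $G=\mathbb Z_n^d$ and $k=1$ the answer grows at least exponentially with $d$ and is unknown in general; see [1, 18]. For larger $k$ a simple formula is expected.

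Let $D(G)$ be the *Davenport constant*, the least length which forces a non-empty zero-sum subsequence. Appending $kn-1$ zeros to a longest sequence with no such subsequence gives
$$\mathfrak s_{kn}(G)\ge kn+D(G)-1. \tag{1}$$
Gao [4] proved equality for $kn\ge |G|$, and Gao and Thangadurai [7] showed that the inequality is strict for $kn<D(G)$. Taking each basis vector $n-1$ times gives $D(\mathbb Z_n^d)\ge d(n-1)+1$, so $\mathfrak s_{kn}(\mathbb Z_n^d)\ge (k+d)n-d$.

**Conjecture** (Kubertin [13]). *If $k\ge d$, then $\mathfrak s_{kn}(\mathbb Z_n^d)=(k+d)n-d$.*

Gao, Han, Peng and Sun [6] later conjectured that (1) is an equality for every $G$ as soon as $kn\ge D(G)$.

Kubertin's conjecture is known for $d\le2$, and for prime powers $n$ when $d\le4$, apart from some small primes; see [10] for references. Sidorenko [16] proved it for $n=2$. For general $d$, suppose that $n$ is a power of a prime $p$. When $2p\ge 7d-3$, He [11] proved the conjecture for $k\ge p+d$ and obtained the upper bound $(k+5d-2)n-3d$ for $k\ge d$. Grynkiewicz [9] proved it for $k>d(d-1)/2$ and $p>d(d-1)$. To our knowledge, for $k=d\ge5$ the conjectured value was not known even asymptotically as $p\to\infty$. Our first result covers the full range of $k$.

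**Theorem 1.1.** *Let $d\ge1$ and let $p\ge d$ be a prime. Then for every $k\ge d$,*
$$\mathfrak s_{kp}(\mathbb F_p^d)=(k+d)p-d.$$

Less was known for general moduli. Han and Zhang [10] obtained $\mathfrak s_{kn}(\mathbb Z_n^d)=(k+d)n+O_d(n/\log n)$ for $d=3$, $k\ge6$ and for $d=4$, $k\ge18$. For $d\ge5$ they obtained it when $k$ is a multiple of a certain prime power depending on $n$ and $d$.

Some restriction on $n$ is necessary. Gao, Geroldinger, Wang and Zeng [5] recently showed that $D(\mathbb Z_n^d)>d(n-1)+1$ if $n$ is not a prime power and $d$ is large in terms of $n$. By (1), Kubertin's conjecture then fails for every $k$. We treat the opposite regime.

**Theorem 1.2.** *For every $d\ge1$ there is $n_0(d)$ such that*
$$\mathfrak s_{kn}(\mathbb Z_n^d)=(k+d)n-d$$
*for all integers $n\ge n_0(d)$ and all $k\ge d+1$. Moreover, $\mathfrak s_{dn}(\mathbb Z_n^d)=(2d+o(1))n$ for fixed $d$ and $n\to\infty$.*

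The exact formula in Theorem 1.2 uses the following result. It is due to Olson [14] for $r\le 2$ and for prime powers $n$. The general case is Theorem 1.2 of the preprint [5].

**Theorem A.** *For every $r\ge1$ and all sufficiently large $n$, we have $D(\mathbb Z_n^r)=r(n-1)+1$.*

Theorem A enters only in the last step of Section 6, where it supplies a zero-sum subsequence whose length is *some* multiple of $n$. Our task is to control which multiple occurs. For $k=d$ and composite $n$ we obtain only the asymptotic value, and our proof gives no explicit $n_0(d)$.

*Notation.* Terms of a sequence are distinguished by their positions, and disjointness of subsequences refers to positions. We write $|X|$ for the length of $X$, $\sigma(X)$ for its sum, and $\Sigma_m(X)$ for the set of sums of its subsequences of length $m$. In particular, $\Sigma_0(X)=\{0\}$.

### 1.2. Sums of a prescribed number of terms

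Both theorems follow from statements which change the length of a subsequence while keeping its sum.

**Theorem 1.3.** *Let $G$ be a finite abelian $p$-group of exponent $q>1$. Put $\Delta=D(G)-1$ and suppose that $\Delta+q/p<pq$. Let $X$ be a sequence of $N$ elements of $G$, and let $m$ satisfy*
$$\min(m,N-m)\ge\Delta,\qquad \max(m,N-m)\ge \Delta+q/p .$$
*Then $\Sigma_{m'}(X)\subset\Sigma_m(X)$ for every $m'\equiv m \pmod q$.*

Besides Theorem 1.1, this gives equality in (1) for every $p$-group with $e:=\lceil D(G)/q\rceil<p$ and every $k\ge e+1$. The conjecture of [6] asks for $k\ge e$, while [9] requires $k>e(e-1)/2$ and $p>e(e-1)$.

For arbitrary moduli we prove the following version.

**Theorem 1.4.** *For all $d,C\ge1$ and $\zeta>0$ there is $\varepsilon>0$ such that the following holds for all sufficiently large $n$. Let $X$ be a sequence of $N\le Cn$ elements of $\mathbb Z_n^d$, and let*
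$$(d-\varepsilon)n\le m\le N-(d+\zeta)n .$$
*Then $\Sigma_{m-jn}(X)\subset\Sigma_m(X)$ for every integer $j\ge1$.*

Here $m$ may be slightly *less* than $dn$. The exact formula in Theorem 1.2 comes from the choice $m=d(n-1)$.

### 1.3. The link with convex geometry

Suppose that $X$ consists of fixed points $c_1,\dots,c_s\in\mathbb Z^d$, with $c_i$ repeated about $w_in$ times. A zero-sum subsequence of length $kn$ which uses $\alpha_in$ copies of $c_i$ gives a lattice point $\sum\alpha_i(c_i,1)$ at height $k$ in the zonotope $\sum[0,w_i](c_i,1)$. Conversely, a point with $0\le\alpha_i<w_i$ gives such a subsequence for all large $n$, provided that it lies in the lattice generated by those $(c_i,1)$ for which $\alpha_i\ne0$.

This point of view is due to Zakharov [18]. He replaces a long sequence in $\mathbb F_p^d$ by a finite weighted configuration in which each face carries its own lattice. He then solves a convex problem for this configuration and lifts the solution by set expansion. We use the fact that the convex problem no longer mentions the modulus. It can therefore be solved modulo a prime of our choice, where Theorem 1.3 applies, even if $n$ is, say, a power of $6$.

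Our reduction to finite configurations takes the following form. Call a sequence $Y$ in $\mathbb Z_n^d$ *$\varepsilon$-centered at $c$* if $jc\in\Sigma_j(Y)$ for all integers $j$ with $\varepsilon n\le j\le |Y|-\varepsilon n$. Such a sequence can stand in for $|Y|$ copies of $c$.

**Theorem 1.5.** *Fix $d,C\ge1$ and $\varepsilon>0$, and let $n$ be sufficiently large. Every sequence of at most $Cn$ elements of $\mathbb Z_n^d$ has at most $4^d$ disjoint $\varepsilon$-centered subsequences which together contain all but at most $\varepsilon n$ of its terms.*

It is essential that the number of pieces does not depend on $\varepsilon$. This allows us to let $\varepsilon\to0$ and still obtain a finite configuration, with no loss of weight.

### 1.4. Outline of the proof

In Section 2 we prove Theorem 1.3. We take a polynomial of least degree supported on the set of solutions. If no solution has length $m$, we divide this polynomial by an equation of the $m$-th layer of the cube and obtain one of smaller degree.

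In Section 3 we show that most of any long sequence can be split into centered pieces, with no bound on their number. In Section 4 we attach lattices to a finite set of centers, model them over an auxiliary prime field, and prove two convexity statements. The first lets us regroup the pieces into at most $4^d$ new ones, which gives Theorem 1.5 in Section 5. The second finds the required lattice point and gives Theorems 1.4 and 1.2 in Section 6.

## 2. Proofs of Theorem 1.3 and Theorem 1.1

### 2.1. Polynomials vanishing on a layer

Every function $f:\{0,1\}^N\to\mathbb F_p$ is a unique linear combination of the monomials $x^T=\prod_{i\in T}x_i$, and this defines $\deg f$. If $\deg f<u$, then the alternating sum of $f$ over any $u$-dimensional subcube is zero. We write $|x|=\sum x_i\in\mathbb Z$ and call $\{x:|x|=m\}$ the *$m$-th layer*.

For $a\in\mathbb Z$, define $\binom ai\in\mathbb F_p$ by $(1+z)^a=\sum_i\binom ai z^i$ in $\mathbb F_p[[z]]$. If $r$ is a power of $p$, then $(1+z)^{ry}=(1+z^r)^y$. Hence
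$$\binom{ry}{ri}=\binom yi,\qquad \binom{ry}{i}=0\ \text{ if } r\nmid i. \tag{2}$$
The same identity shows that $\binom a{r-1}$ depends only on $a$ modulo $r$, so
$$\binom{a-1}{r-1}=\begin{cases}1,& r\mid a,\\ 0,& r\nmid a.\end{cases} \tag{3}$$
If $\ell(x)=a_0+\sum a_ix_i$ has integer coefficients, then on the cube
$$(1+z)^{\ell(x)}=(1+z)^{a_0}\prod_i\big(1+x_i((1+z)^{a_i}-1)\big).$$
Thus $\binom{\ell(x)}{j}$ has degree at most $j$. Moreover, the degree $j$ part of $\binom{|x|-m}{j}$ is $\sum_{|T|=j}x^T$.

The next two lemmas are known; see Graver and Jurkat [8] and Hegedűs and Rónyai [12]. We include short proofs. Let $\mathcal N(N,t)$ be the space of polynomials $\phi=\sum_{|T|=t}\phi_Tx^T$ over $\mathbb F_p$ such that $\sum_{T\supset A}\phi_T=0$ whenever $|A|<t$.

**Lemma 2.1.** *The space $\mathcal N(N,t)$ is spanned by the products $\prod_{i=1}^t(x_{a_i}-x_{b_i})$ with $2t$ distinct indices.*

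*Proof.* These products lie in $\mathcal N(N,t)$, because a set of size less than $t$ misses one of the pairs. For the converse we use induction on $N$. The case $t=0$ is trivial. If $N<2t$, then inclusion–exclusion gives
$$\phi_T=\sum_{A\subset[N]\setminus T}(-1)^{|A|}\sum_{T'\supset A}\phi_{T'}=0 .$$

Let $N\ge2t\ge 2$, and write $\phi=x_N\phi'+\phi''$ with $\phi',\phi''$ free of $x_N$. Then $\phi'\in\mathcal N(N-1,t-1)$, so $\phi'$ is a combination of products of $t-1$ differences. Each of them omits some index $a\le N-1$; multiply it by $x_N-x_a$. Subtracting the resulting combination from $\phi$ leaves an element of $\mathcal N(N-1,t)$, to which induction applies. ∎

**Lemma 2.2.** *Suppose that $\deg f\le t\le\min(m,N-m)$ and that $f$ vanishes on the $m$-th layer. Then*
$$f=\sum_{i=1}^t\binom{|x|-m}{i}f_i,\qquad \deg f_i\le t-i .$$

*Proof.* We use induction on $t$, the case $t=0$ being clear. Let $\bar f$ be the degree $t$ part of $f$. Take $t$ disjoint pairs $\{a_i,b_i\}$ and $m-t$ further indices, which is possible since $0\le m-t\le N-2t$. Choosing these further indices and one index from each pair gives $2^t$ points of the $m$-th layer. The alternating sum of $f$ over these points is the scalar product of the coefficient vectors of $\bar f$ and $\prod(x_{a_i}-x_{b_i})$. So this scalar product vanishes.

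By Lemma 2.1, $\bar f$ is orthogonal to $\mathcal N(N,t)$. It is therefore a combination of the polynomials $\sum_{T\supset A,\,|T|=t}x^T$ with $|A|<t$. These are the degree $t$ parts of the functions $\binom{|x|-m}{t-|A|}x^A$, which vanish on the layer. Subtract the corresponding combination from $f$ and apply induction. ∎

### 2.2. Descent on the degree

*Proof of Theorem 1.3.* Write $G=\bigoplus_j\mathbb Z_{q_j}$. By Olson's theorem [14], $\Delta=\sum_j(q_j-1)$. Let $X=(g_1,\dots,g_N)$ and $b\in\Sigma_{m'}(X)$. Lift all coordinates to integers and put $\ell_j(x)=\sum_i g_{ij}x_i-b_j$. Define
$$\Omega=\{x\in\{0,1\}^N:|x|\equiv m \!\!\pmod q\},\qquad Z=\{x\in\Omega: q_j\mid\ell_j(x)\text{ for all }j\}.$$
The set $Z$ is non-empty. Suppose, for a contradiction, that it misses the $m$-th layer.

Call a function on the cube *admissible* if it vanishes on $\Omega\setminus Z$ but not on all of $\Omega$. By (3), the function $\prod_j\binom{\ell_j(x)-1}{q_j-1}$ is admissible. So an admissible function $f$ of least degree has degree $t\le\Delta$. It vanishes on the $m$-th layer, and we expand it by Lemma 2.2.

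For $x\in\Omega$ write $|x|=m+qy$. By (2), on $\Omega$ we have
$$f=\sum_{1\le i\le t/q}\binom yi f_{iq}.$$
Since $t<pq$, every index $i$ here is invertible modulo $p$. Using $i\binom yi=y\binom{y-1}{i-1}$ and (2) again, we get
$$f=yh\ \text{ on }\Omega,\qquad\text{where}\quad h=\sum_{1\le i\le t/q}\frac1i\binom{|x|-m-q}{(i-1)q}f_{iq}.$$
Thus $h$ does not vanish identically on $\Omega$, and $\deg h\le t-q$. By the minimality of $t$, the function $h$ is not admissible. So $h(x_0)\ne0$ for some $x_0\in\Omega\setminus Z$.

Choose $j$ with $q_j\nmid\ell_j(x_0)$, and let $r\le q_j/p$ be the largest power of $p$ dividing $\ell_j(x_0)$. By (2), the function $\lambda=\binom{\ell_j(x)}{r}$ vanishes on $Z$ but not at $x_0$. Put
$$F=\lambda h\binom{|x|-m-1}{q-1},\qquad u=\Delta+q/p .$$
Then $F(x_0)\neq0$ and $\deg F\le q/p+(t-q)+(q-1)<u$. The function $F$ vanishes outside $\Omega$, and on $\Omega$ we have $yF=\lambda f=0$. Hence
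$$F(x)\ne0\quad\Longrightarrow\quad |x|\equiv m\pmod{pq}. \tag{4}$$

We have $\max(|x_0|,N-|x_0|)\ge u$. Indeed, this is an assumption if $|x_0|=m$. Otherwise, by (4), one of the two numbers is at least $pq>u$.

So there are $u$ coordinates on which $x_0$ is constant. Consider the subcube through $x_0$ in which these coordinates vary. At each of its other points, $|x|$ differs from $|x_0|$ by an amount between $1$ and $u<pq$. By (4), $F$ vanishes at all these points. Its alternating sum over the subcube is therefore non-zero, which contradicts $\deg F<u$. ∎

*Proof of Theorem 1.1.* Take $N=kq+\Delta$, $m=kq$ and $m'=0$ in Theorem 1.3. It follows that (1) is an equality whenever $\Delta+q/p<pq$ and $\Delta+q/p\le kq$. For $G=\mathbb F_p^d$ we have $\Delta+q/p=d(p-1)+1$, so both conditions hold if $p\ge d$ and $k\ge d$. ∎

## 3. Set expansion for arbitrary moduli

### 3.1. Growth of sumsets

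In this subsection $H$ is a subgroup of $\mathbb Z_n^d$ and $B\ni0$ is a generating set of $H$. We write $B_j$ for the $j$-fold sumset $B+\dots+B$. The first two lemmas replace the Loomis–Whitney and eigenvalue estimates used for prime moduli in [1] and [18]. The third is an averaging argument going back to Erdős and Heilbronn [3].

**Lemma 3.1.** *For $1\le j\le n$ we have $|B_{2dj}|\ge (j/n)^{2d}|H|$.*

*Proof.* List the elements of $B$ as $b_1,b_2,\dots$, and let $m_i\le n$ be the index of $\langle b_1,\dots,b_{i-1}\rangle$ in $\langle b_1,\dots,b_i\rangle$. Every element of $H$ is uniquely $\sum a_ib_i$ with $0\le a_i<m_i$.

Split the indices into as few blocks as possible so that the product of the $m_i$ over each block is at most $n$. The product over any two blocks exceeds $n$, and $\prod m_i\le n^d$. So there are fewer than $2d$ blocks.

In a block with product $M$, the vectors $(a_i)$ are the mixed radix expansions of $0,\dots,M-1$. The digit sum of an integer is at most the integer itself. Thus at least $\min(j,M)\ge Mj/n$ of these vectors have sum at most $j$. Now multiply over the blocks. ∎

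**Lemma 3.2.** *For every $\delta\in(0,1)$ there is $K=K(d,\delta)$ such that the following holds for large $n$. If $B_{\lfloor\delta n\rfloor}\ne H$, then $B$ is covered by at most $K$ cosets of a subgroup of index at least $n/K$ in $H$.*

*Proof.* Put $r=\lfloor\delta n/6\rfloor$. By Lemma 3.1, $|B_r|\ge\beta|H|$ for some $\beta=\beta(d,\delta)>0$. Choose $r\le j<2r$ with $|B_{j+1}|-|B_j|\le|H|/r$, and let $A=B_j$. For a character $\chi$ of $H$ write $\hat A(\chi)=\sum_{a\in A}\chi(a)$.

There is $g\in H\setminus(A+A+A)$, and then $\sum_\chi\hat A(\chi)^3\overline{\chi(g)}=0$. By Parseval's identity, some non-trivial $\chi$ satisfies $|\hat A(\chi)|\ge|A|^2/|H|\ge\beta^2|H|$. For $b\in B$ we have
$$|\chi(b)-1|\,|\hat A(\chi)|\le 2|(A+b)\setminus A|\le 2|H|/r .$$
Hence $|\chi(b)-1|=O_{d,\delta}(1/n)$. The numbers $\chi(b)$ are $n$-th roots of unity, so they take $O_{d,\delta}(1)$ values. They are not all equal to $1$, so the order of $\chi$ is at least a constant multiple of $n$. The subgroup $\ker\chi$ is as required. ∎

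**Lemma 3.3.** *If $A\subset H$ is non-empty and $|B_j|\ge2|A|$, then $|(A+b)\setminus A|\ge|A|/(2j)$ for some $b\in B$.*

*Proof.* The average of $|(A+g)\cap A|$ over $g\in B_j$ is at most $|A|^2/|B_j|\le|A|/2$. So $|(A+g)\setminus A|\ge|A|/2$ for some $g\in B_j$. The claim follows because $g\mapsto|(A+g)\setminus A|$ is subadditive. ∎

### 3.2. Centered sequences

Theorems 1.4 and 1.5 will be proved by contradiction, and it is convenient to pass to a limit once and for all. Fix $d$, integers $n=n_\nu\to\infty$, and a non-principal ultrafilter on the set of indices $\nu\in\mathbb N$.

Sequences in $\mathbb Z_n^d$, their terms and their lengths may depend on $\nu$. An object which does not depend on $\nu$ is called *fixed*. Limits and $o(\cdot)$ are taken along the ultrafilter, and an assertion is said to hold if it holds for a set of $\nu$ in the ultrafilter. If an assertion holds for every choice of an auxiliary object depending on $\nu$, then it holds for all choices at once. To see this, choose a violating object for each $\nu$ for which there is one.

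The *mass* of a sequence $Y$ is $\mu(Y)=\lim|Y|/n$. All our sequences have finite mass.

**Definition.** A sequence $Y$ is *centered at $c$* if $jc\in\Sigma_j(Y)$ whenever $0<\lim j/n<\mu(Y)$. Equivalently, $Y$ is $\varepsilon$-centered at $c$ for every fixed $\varepsilon>0$.

A sequence $Y$ is *divisible at $c$* if, for any fixed $\mu_1,\dots,\mu_r\ge0$ with sum at most $\mu(Y)$, it has disjoint subsequences of masses $\mu_1,\dots,\mu_r$, each centered at $c$.

The proof of the next statement uses disjoint exchange pairs, as in [1] and [18, Section 5]. For prime moduli, related decompositions appear in work of Pohoata and Zakharov [15].

**Proposition 3.4.** *Every sequence $X$ of positive mass has a divisible subsequence of positive mass.*

*Proof.* For a non-empty $Y\subset X$, let $B(Y)$ be the set of differences of its terms, and let $H(Y)=\langle B(Y)\rangle$. Put $\dim Y=\log_n|H(Y)|\in[0,d]$.

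**Choice of the subsequence.** Among the subsequences of positive mass, choose $Y_0$ with $\lim\dim Y_0$ within $1/2$ of the infimum. For all fixed $\gamma,\delta\in(0,1)$ we then have
$$B(Y)_{\lfloor\delta n\rfloor}=H(Y)\quad\text{for all }Y\subset Y_0\text{ with }|Y|\ge\gamma n. \tag{5}$$
Otherwise Lemma 3.2 would give $Y'\subset Y$ with $|Y'|\ge\gamma n/K$ and $|H(Y')|\le K|H(Y_0)|/n$, contrary to the choice of $Y_0$.

Put $\theta=\mu(Y_0)/(2d)$, and let $Y_1$ be a non-empty subsequence of $Y_0$ maximizing $|Y_1|-\theta n\dim Y_1$. Then $\mu(Y_1)\ge\mu(Y_0)/2\ge\theta$. Write $H=H(Y_1)$. By maximality,
$$[H:H(Y)]\le n^{|Y_1\setminus Y|/(\theta n)}\quad\text{for all non-empty }Y\subset Y_1. \tag{6}$$
We show that $Y_1$ is divisible at any of its terms $c$.

Call a family of disjoint pairs $(u_i,v_i)$ of terms of $Y_1$ *complete* if $\sum_i\{0,u_i-v_i\}=H$. We claim that, for every fixed $r\ge 1$ and $0<\eta<\theta/2$, there are $r$ disjoint complete families using at most $\eta n$ terms in total.

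**A reserve.** By (6), deleting $O(\sqrt n\log n)$ terms of $Y_1$ does not change the group generated by the differences. So we can set aside $r\lceil\sqrt n\rceil$ disjoint subsequences $R$, each with $H(R)=H$ and $|R|\le1+d\log_2n$.

**Expansion.** Let $Y$ denote the terms of $Y_1$ which are neither reserved nor used so far. Throughout the construction we will have $|Y_1\setminus Y|\le\eta n$, so (5) applies to $Y$ with $\gamma=\theta/2$.

Start with $A=\{0\}$, and let $\rho\ge n^{-d}$ be the largest density of $A$ in a coset of $H(Y)$. Deleting terms from $Y$ replaces $H(Y)$ by a subgroup, and so cannot decrease $\rho$. Suppose that $\rho\le1/2$. By Lemma 3.1 and (5), we have $|B(Y)_j|\ge2\rho|H(Y)|$ for
$$j=j(\rho):=\min\big\{\lfloor\delta n\rfloor,\ 2d\lceil(2\rho)^{1/(2d)}n\rceil\big\}.$$
Apply Lemma 3.3 to a translate of the part of $A$ in the densest coset. We obtain terms $u,v$ of $Y$ such that replacing $A$ by $A+\{0,u-v\}$ multiplies $\rho$ by at least $1+1/(2j(\rho))$. Do this, delete $u,v$ from $Y$, and repeat until $\rho>1/2$.

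At most $2j(2^{-i})$ steps start with $\rho\in(2^{-i-1},2^{-i}]$. So the number of steps is at most
$$O_d(\log n)+2n\sum_{i\ge1}\min\big\{\delta,\ 2d\cdot2^{(1-i)/(2d)}\big\}.$$
The series tends to $0$ with $\delta$. Fix $\delta$ so small that this bound is less than $\eta n/(8r)$.

Run the procedure $2r$ times in succession, starting each time from $A=\{0\}$. Together with the reserve, this takes at most $\eta n/2+o(n)$ terms, as promised. Let $H'$ be the final value of $H(Y)$. By (6), $[H:H']\le\sqrt n$. Each of the $2r$ sets $A$ has density greater than $1/2$ in some coset of $H'$, so the sum of any two contains a coset of $H'$. Pairing up the runs gives $r$ families whose sumsets each contain a coset of $H'$.

**Completion.** A non-empty proper subset of $H/H'$ cannot be invariant under a generating set. So, if the sumset of a family is not yet $H$, any reserved subsequence contains a pair whose addition increases the number of $H'$-cosets contained in the sumset. Each family becomes complete after at most $\sqrt n$ such additions. This proves the claim.

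Since $\eta$ is arbitrary, there are $r$ disjoint complete families with $o(n)$ terms in total. Extend them to disjoint subsequences of $Y_1$ of the prescribed masses $\mu_1,\dots,\mu_r$. Let $0<\lim j/n<\mu_k$. In the $k$-th subsequence, choose one term from each pair of the family, and keep a set of unpaired terms which brings the total to $j$. As the choices within the pairs vary, the sums fill a coset of $H$. All terms lie in $c+H$, so this coset contains $jc$. ∎

**Corollary 3.5.** *For every sequence $X$ and every fixed $\varepsilon>0$, there is a fixed finite number of disjoint divisible subsequences of $X$ of total mass at least $\mu(X)-\varepsilon$.*

*Proof.* Remove divisible subsequences $Y_1,Y_2,\dots$ one at a time, each of mass at least half the supremum available in the remainder. Then $\mu(Y_i)\to0$. Suppose that $2\gamma:=\mu(X)-\sum_i\mu(Y_i)>0$.

For each $\nu$, let $r(\nu)\le\nu$ be the largest $r$ such that deleting $Y_1,\dots,Y_r$ leaves at least $\gamma n$ terms. Then $r(\nu)\to\infty$. So the terms left form a sequence of positive mass which is disjoint from each $Y_i$. By Proposition 3.4 it has a divisible subsequence of positive mass. This subsequence was available at every step, which contradicts $\mu(Y_i)\to0$. ∎

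## 4. Integer points and an auxiliary prime

### 4.1. Integral vectors

Let $s$ be fixed and let $c_1,\dots,c_s\in\mathbb Z_n^d$. For a non-empty $I\subset[s]$, let $\Xi^0_I$ be the group of fixed vectors $\xi\in\mathbb Z^I$ such that some affine function $\mathbb Z_n^d\to\mathbb Z_n$ takes the value $\xi_i$ at $c_i$ for all $i\in I$. The affine function may depend on $\nu$. Let $\Xi_I$ consist of the vectors in $\mathbb Z^I$ which have a non-zero integer multiple in $\Xi_I^0$, together with $0$.

The group $\Xi_I$ is a direct summand of $\mathbb Z^I$ and contains $(1,\dots,1)$. If $I\subset J$, then restriction maps $\Xi_J$ into $\Xi_I$. We regard $\mathbb R^I$ as a coordinate subspace of $\mathbb R^s$.

**Definition.** A fixed non-zero vector $\alpha\in\mathbb R^s$ with support $I$ is *integral* if $\xi\cdot\alpha\in\mathbb Z$ for all $\xi\in\Xi_I$.

This is our version of the integer points of [18]. Since $\Xi_I$ is a direct summand, for each integral $\alpha$ there is $z\in\mathbb Z^I$ with
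$$\xi\cdot\alpha=\xi\cdot z\quad\text{for all }\xi\in\Xi_I. \tag{7}$$
In particular, $\sum z_i=\sum\alpha_i$.

**Lemma 4.1.** *Suppose that a fixed $\alpha\in\mathbb R^I$ satisfies $\xi\cdot\alpha\in\mathbb Z$ for all $\xi\in\Xi_I$. Then there is $a\in\mathbb Z^I$, depending on $\nu$, such that $\lim a/n=\alpha$ and $\sum_{i\in I} a_i(c_i,1)=0$ in $\mathbb Z_n^{d+1}$.*

*Proof.* The points $a/n$ with $\sum a_i(c_i,1)=0$ form a finite subgroup $L_\nu$ of $(\mathbb R/\mathbb Z)^I$. By duality in $\mathbb Z_n^I$, a vector $\xi\in\mathbb Z^I$ annihilates $L_\nu$ if and only if it is, modulo $n$, the vector of values of an affine function at the $c_i$.

So the Fourier coefficients of the uniform measure on $L_\nu$ converge to the indicator function of $\Xi^0_I$. These measures therefore converge weakly to the Haar measure of the annihilator of $\Xi_I^0$. That annihilator contains $\alpha$ modulo $1$, so the distance from $\alpha$ to $L_\nu$ tends to zero. ∎

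### 4.2. A model over a prime field

The next lemma uses a standard passage through characteristic zero; compare Vu, Wood and Wood [17].

**Lemma 4.2.** *For every $M\ge1$ there are infinitely many primes $p\equiv1\pmod M$ for which there exist $v_1,\dots,v_s\in\mathbb F_p^d$ with the following property. For all $I$, all $a\in\mathbb Z^I$ and all $\xi\in\Xi_I$,*
$$\sum_{i\in I}a_i(v_i,1)=0\ \text{ in }\mathbb F_p^{d+1}\quad\Longrightarrow\quad p\mid\xi\cdot a. \tag{8}$$

*Proof.* Choose a basis of each $\Xi_I$, and an integer $e\ge1$ with $e\Xi_I\subset\Xi_I^0$ for all $I$. For each $I$ and each basis vector $\xi$ of $\Xi_I$, consider the equations
$$u_{I,\xi}\cdot(v_i,1)=e\xi_i\qquad(i\in I)$$
in unknown vectors $v_i$ and $u_{I,\xi}$. Together they form a fixed finite system of polynomial equations over $\mathbb Z$.

This system is solvable modulo arbitrarily large integers $n$, with $v_i=c_i$. So the ideal it generates contains no non-zero integer. By the Nullstellensatz, it has a solution in a number field, which we may take to contain a primitive $M$-th root of unity.

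Infinitely many primes $p$ split completely in this field. For all but finitely many of them we have $p\equiv1\pmod M$ and $p\nmid e$, and the solution reduces to one over $\mathbb F_p$. Taking the scalar product of the relation in (8) with $u_{I,\xi}$ proves (8) for basis vectors, and hence for all $\xi$. ∎

### 4.3. Two convexity statements

We need the following bound of Zakharov [18, Proposition 1.3].

**Theorem B.** *Let $p$ be a prime and let $u_1,\dots,u_L\in\mathbb F_p^d$, where $L>\binom{2d-1}{d}+1$. Then there are integers $0\le a_k<p$ such that $\sum a_k=p$ and $\sum a_ku_k=0$.*

In particular, this holds for $L=4^d+1$. We use it to produce integral convex combinations, as in [18, Proposition 7.1]. Instead of a single centerpoint, we extract a decomposition of almost all the weight.

**Proposition 4.3.** *Let $w\in\mathbb R^s_{\ge0}$ and $\varepsilon>0$. There are $r\le4^d$ integral probability vectors $\alpha^1,\dots,\alpha^r$ and numbers $\lambda_k>0$ such that $\sum_k\lambda_k\alpha^k\le w$ coordinatewise and $\sum_k\lambda_k\ge\sum_iw_i-\varepsilon$.*

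*Proof.* Fix a prime $p$ and points $v_i$ from Lemma 4.2. Let $\pi_I$ be the orthogonal projection of $\mathbb R^I$ onto the real span of $\Xi_I$. The *type* of an integral probability vector $\alpha$ with support $I$ is the pair $(I,\pi_I\alpha)$.

The vector $\pi_I\alpha$ is determined by the scalar products of $\alpha$ with a basis of $\Xi_I$, and these are bounded integers. So the number $T$ of types is finite. The vectors of a given type form a convex set. Define
$$\psi(\alpha)=\|\pi_I\alpha\|_2^2-2p|I| .$$
This depends only on the type, and $\|\pi_I\alpha\|_2\le1$.

Take vectors $\alpha^1,\dots,\alpha^L$ of $L=4^d+1$ distinct types, with supports $I_k$. Choose $z^k\in\mathbb Z^{I_k}$ as in (7), depending only on the type. Apply Theorem B to the points $u_k=\sum_iz^k_iv_i$, and put
$$\alpha=\sum_k\frac{a_k}p\,\alpha^k .$$
This is a probability vector with support $I=\bigcup_{a_k>0}I_k$. The vector $z=\sum a_kz^k\in\mathbb Z^I$ satisfies $\sum z_i(v_i,1)=0$. So (7) and (8) give $\xi\cdot\alpha=\xi\cdot z/p\in\mathbb Z$ for all $\xi\in\Xi_I$. Thus $\alpha$ is integral, and its type depends only on the types of the $\alpha^k$.

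We claim that
$$\psi(\alpha)\le\sum_k\frac{a_k}{p}\psi(\alpha^k)-\kappa \tag{9}$$
for some $\kappa>0$ independent of the types. As there are finitely many types, it suffices to prove the strict inequality with $\kappa=0$. Note that at least two of the $a_k$ are positive.

If $I_k=I$ whenever $a_k>0$, then the corresponding projections are distinct, and strict convexity of $\|\cdot\|_2^2$ applies. Otherwise $|I|\ge\sum_k(a_k/p)|I_k|+1/p$. The second term of $\psi$ then drops by at least $2$, while the first grows by at most $1$. This proves (9).

Now consider all finite representations $w=\sum\lambda_k\alpha^k$ with $\lambda_k>0$ and with integral probability vectors $\alpha^k$. Such representations exist, because the standard basis vectors are integral. Since $\sum\lambda_k=\sum w_i$, the cost $\sum\lambda_k\psi(\alpha^k)$ is bounded below. Choose a representation whose cost exceeds the infimum by less than $\kappa\varepsilon/T$. Merging vectors of equal type does not change the cost, so we may assume that all types are distinct.

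Suppose that $L$ of the coefficients are at least $\varepsilon/T$. Form $\alpha$ from the corresponding vectors as above. Decrease each of these coefficients $\lambda_k$ by $\varepsilon a_k/(Tp)$, and add the term $(\varepsilon/T)\alpha$. By (9) the cost drops by at least $\kappa\varepsilon/T$, which is impossible.

So at most $4^d$ coefficients are at least $\varepsilon/T$. The others add up to at most $\varepsilon$, and we discard them. ∎

The second statement is the geometric form of Theorem 1.3.

**Proposition 4.4.** *Let $[s]=I^-\sqcup I^+$ and let $j\ge1$ be an integer. Suppose that $w\in\mathbb R^s_{>0}$ satisfies*
$$\sum_{i\in I^-}w_i\ge d-j,\qquad\sum_{i\in I^+}w_i>d+j. \tag{10}$$
*Then there is an integral vector $\alpha$ such that*
$$\sum_i\alpha_i=j,\qquad -w_i<\alpha_i\le0\ \ (i\in I^-),\qquad 0\le\alpha_i<w_i\ \ (i\in I^+). \tag{11}$$

Note that the first inequality in (10) may be an equality, while the bounds $|\alpha_i|<w_i$ are strict.

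*Proof.* First let $w$ be rational. By Lemma 4.2, choose a large prime $p\ge d$ and points $v_i$ such that all the numbers $(p-1)w_i$ are integers. Let $X$ be the sequence in $\mathbb F_p^d$ which has $(p-1)w_i$ copies of $v_i$ for each $i$, and let $A$ be its part indexed by $I^-$. For $m=|A|+jp$ and large $p$, (10) gives
$$m\ge d(p-1)+j,\qquad |X|-m=(p-1)\Big(\sum_{i\in I^+}w_i-j\Big)-j\ge d(p-1).$$
By Theorem 1.3, there is $A'\subset X$ with $|A'|=m$ and $\sigma(A')=\sigma(A)$.

Let $a_i$ be the number of terms with index $i$ in $A'$ minus the number in $A$. Then $\sum a_i=jp$ and $\sum a_i(v_i,1)=0$. By (8), applied with $I$ the support of $a$, the vector $\alpha=a/p$ is integral. It has the required signs, and $|\alpha_i|\le(1-1/p)w_i<w_i$.

For general $w$, fix an integer $R>\max w_i$. Call a set *semilinear* if it is a finite Boolean combination of half-spaces with rational coefficients. The integral vectors in $[-R,R]^s$ form a semilinear set. Indeed, there are finitely many possible supports $I$, and finitely many possible scalar products with a basis of each $\Xi_I$.

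By Fourier–Motzkin elimination, coordinate projections of semilinear sets are semilinear. So the set of $w\in(0,R)^s$ which satisfy (10) but admit no integral solution of (11) is semilinear. A non-empty semilinear set contains a rational point, so by the first part this set is empty. ∎

## 5. Proof of Theorem 1.5

Suppose that the theorem fails for some $d,C,\varepsilon$. Take counterexamples $X$ with $n\to\infty$, and use the conventions of Section 3.2.

By Corollary 3.5, there are disjoint subsequences $Y_1,\dots,Y_s$, divisible at points $c_1,\dots,c_s$, whose masses $w_i$ add up to at least $\mu(X)-\varepsilon/3$. Apply Proposition 4.3 to these centers and masses, with $\varepsilon/3$ in place of $\varepsilon$. We obtain vectors $\alpha^k$ with supports $I_k$ and coefficients $\lambda_k$, for $1\le k\le r\le4^d$.

By divisibility, each $Y_i$ has disjoint subsequences $Y_{ik}$ of masses $\lambda_k\alpha^k_i$, all centered at $c_i$. Put
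$$X_k=\bigcup_{i\in I_k}Y_{ik}.$$
These sequences are disjoint, and $\mu(X_k)=\lambda_k$.

We claim that each $X_k$ is centered. Write $\alpha=\alpha^k$ and $I=I_k$. Choose $z\in\mathbb Z^I$ as in (7), so that $\sum z_i=1$, and put $c=\sum z_ic_i$. Let $j$ satisfy $0<\tau:=\lim j/n<\lambda_k$.

The vector $\tau(\alpha-z)\in\mathbb R^I$ is orthogonal to $\Xi_I$. So Lemma 4.1 gives $a\in\mathbb Z^I$ with
$$\lim a/n=\tau(\alpha-z),\qquad \sum a_i(c_i,1)=0 .$$
The integer $\sum a_i$ is divisible by $n$ and is $o(n)$, so it is zero. Hence $b=a+jz$ satisfies
$$\sum b_i=j,\qquad\sum b_ic_i=jc,\qquad 0<\lim b_i/n=\tau\alpha_i<\mu(Y_{ik})\quad(i\in I).$$
As $Y_{ik}$ is centered at $c_i$, it has $b_i$ terms with sum $b_ic_i$. Together these are $j$ terms of $X_k$ with sum $jc$. This proves the claim.

The total mass of the $X_k$ is at least $\mu(X)-2\varepsilon/3$. So they satisfy the conclusion of the theorem for some $\nu$, a contradiction. ∎

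**Corollary 5.1.** *In the setting of Section 3.2, every sequence $X$ has at most $4^d$ disjoint centered subsequences of positive mass whose total mass is exactly $\mu(X)$.*

*Proof.* Apply Theorem 1.5 with $\varepsilon=\varepsilon_\nu$ tending to zero slowly enough, and discard the pieces of mass zero. ∎

## 6. Proofs of Theorem 1.4 and Theorem 1.2

*Proof of Theorem 1.4.* Suppose that the theorem fails for some $d,C,\zeta$. Take counterexamples with $\varepsilon\to0$ and $n\to\infty$. Since $j\le C$, we may assume that $j$ is fixed. Thus $X$ has a subsequence $A$ of length $m-jn$ with $\sigma(A)\notin\Sigma_m(X)$, and
$$\mu(A)\ge d-j,\qquad\mu(X\setminus A)\ge d+j+\zeta .$$

Apply Corollary 5.1 to $A$ and to $X\setminus A$. We obtain disjoint sequences $Y_i\subset A$ for $i\in I^-$ and $Y_i\subset X\setminus A$ for $i\in I^+$, with centers $c_i$ and masses $w_i>0$. No mass is lost, so (10) holds. Let $\alpha$ be given by Proposition 4.4, and let $I$ be its support.

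By Lemma 4.1 there is $a\in\mathbb Z^I$ with $\lim a/n=\alpha$ and $\sum a_i(c_i,1)=0$. The integer $\sum a_i$ is divisible by $n$ and equals $jn+o(n)$, so it equals $jn$.

For $i\in I$ we have $0<\lim|a_i|/n<w_i$. So $Y_i$ has $|a_i|$ terms with sum $|a_i|c_i$. Remove these terms from $A$ if $i\in I^-$, and add them to $A$ if $i\in I^+$. The length changes by $\sum a_i=jn$, and the sum changes by $\sum a_ic_i=0$. Hence $\sigma(A)\in\Sigma_m(X)$, a contradiction. ∎

*Proof of Theorem 1.2.* The lower bounds follow from (1).

For $k=d$, fix $\zeta>0$ and apply Theorem 1.4 with $m=dn$, $j=d$ and $N=\lceil(2d+\zeta)n\rceil$. Since $0\in\Sigma_0(X)$, we get $\mathfrak s_{dn}(\mathbb Z_n^d)\le\lceil(2d+\zeta)n\rceil$ for all large $n$.

Now let $d+1\le k\le2d+1$, let $n$ be large in terms of $d$, and let $X$ have length $N=kn+d(n-1)$. Choose a longest zero-sum subsequence $U$ whose length is divisible by $n$, and put $A=X\setminus U$. The vectors $(x,1)\in\mathbb Z_n^{d+1}$, $x\in A$, have no non-empty zero-sum subsequence. So Theorem A gives
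$$|A|\le(d+1)(n-1)<d(n-1)+n .$$
Put $m=d(n-1)$. Since $|A|\equiv m\pmod n$, we have $|A|=m-jn$ for some $j\ge0$.

If $j=0$, then $U$ has length $kn$. If $j\ge1$, apply Theorem 1.4 with $\zeta=1$ and $C=3d+1$. Its hypotheses hold, because $N-m=kn\ge(d+1)n$ and $m\ge(d-\varepsilon)n$ for large $n$. We obtain $A'\subset X$ with $|A'|=m$ and $\sigma(A')=\sigma(A)=\sigma(X)$. Then $X\setminus A'$ is a zero-sum subsequence of length $kn$.

Finally, let $k\ge2d+2$. Remove a zero-sum subsequence of length $(d+1)n$, and apply induction to the remaining terms with $k-d-1$ in place of $k$. This places no further condition on $n$, so a single $n_0(d)$ works for all $k\ge d+1$. ∎
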